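\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Khr}{\overline{\mathit{Kh}}}
\newcommand{\hfk}{\widehat{\mathit{HFK}}}
\newcommand{\hf}{\widehat{\mathit{HF}}}
\newcommand{\spinc}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}

\title{Khovanov homology and the $(-3,3,n)$ pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Khovanov homology detects each of the hyperbolic pretzel knots $P(-3,3,2n+1)$ among slice knots. We also show that every knot with the knot Floer homology of the square knot is topologically slice, with closed monodromy in an explicit one-parameter family. The main new ingredient is an obstruction to fixed-point-free pseudo-Anosov maps in genus two, which combines Lefschetz numbers in three double covers with rotation numbers in an annulus.
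\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns knots whose Khovanov homology resembles that of the pretzel knots $P_n=P(-3,3,n)$. These ribbon knots include the square knot $P_0$ and, up to mirroring, $6_1$, $8_{20}$, $9_{46}$ and $10_{140}$. They are hyperbolic for $n\neq0$. Over $\F=\Z/2\Z$, the reduced Khovanov homology of each has dimension 9 and lies in the grading $\delta=q/2-h=0$ \cite{starkston,hedden-watson,wang}.

To state the main result, regard the closed genus-2 surface $\Sigma$ as the boundary of a neighborhood $V$ of a theta graph in $\R^3$, and let $c_1,c_2,c_3$ be the meridians of the three edges. Let $\rho$ be the product of the hyperelliptic involution with the order-3 rotation that permutes the edges, and let $T$ be the Dehn twist about $c_1$. The \emph{closed monodromy} of a fibered knot $K$ is the monodromy of the surface bundle $S^3_0(K)$.

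\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot for which $\Khr(K;\F)$ has dimension $9$ and lies in $\delta$-grading $0$. Then exactly one of the following holds.
\begin{enumerate}
\item $K=P_n$ for some odd $n$.
\item $K$ is fibered of genus $2$, its closed monodromy is conjugate to $\rho T^m$ for some $m\in\Z$, and it is topologically slice.
\item $K$ is fibered of genus at least $3$, and it has infinite order in the algebraic concordance group.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:detect}
Let $n$ be odd. Suppose that $K$ is slice, or just of finite algebraic concordance order, and that $\Khr(K;\F)\cong\Khr(P_n;\F)$ as bigraded vector spaces. Then $K=P_n$.
\end{corollary}

Khovanov homology is known to detect the unknot \cite{km}, the trefoils \cite{bs-trefoil}, the figure-eight \cite{bdlls}, the cinquefoils \cite{bhs} and $5_2$ \cite{bs-nonfibered}. The closest precedent for Corollary~\ref{cor:detect} is due to Baldwin and Sivek \cite{bs-nonfibered}, who reached the same conclusion assuming instead that $\Delta_K(t)$ has degree one. Cases (1) and (3) above, and hence the corollary, follow from their classification of nearly fibered genus-1 knots by a short argument.

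Most of the work goes into case (2), which contains the knots $P_n$ with $n$ even. These all have the same knot Floer homology, by Hedden and Watson \cite{hedden-watson}, so that invariant cannot single out any one of them. We show that it nevertheless has strong geometric consequences.

\begin{theorem}\label{thm:square}
Suppose that $\hfk(K;\F)\cong\hfk(P_0;\F)$ as bigraded vector spaces. Then the closed monodromy of $K$ is conjugate to $\rho T^m$ for some $m\in\Z$. In particular, $S^3_0(K)$ is a graph manifold, and $K$ bounds a smooth disk in a homotopy $4$-ball and is topologically slice.
\end{theorem}

These results fall short of unconditional detection in two ways. We do not know whether case (3) occurs; if it does not, the concordance hypothesis in Corollary~\ref{cor:detect} can be dropped. We also do not prove that every knot in case (2) is a pretzel knot.

\subsection{Proof outline}
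A knot as in Theorem~\ref{thm:main} has thin knot Floer homology of dimension 9. Its knot Floer complex consists of one isolated generator and two squares, centered in Alexander gradings $\pm j$. The three cases of the theorem correspond to $j=0$, $j=1$ and $j\geq2$.

For $j=1$ we start from the idea of Baldwin, Hu and Sivek \cite{bhs} that knot Floer homology limits the fixed points of the monodromy, in the form established by Ni \cite{ni-fixed} and Ghiggini--Spano \cite{ghiggini-spano}. In the case of the cinquefoil, a pseudo-Anosov monodromy remains pseudo-Anosov when the fiber is capped off, and Farber, Reinoso and Wang \cite{frw} analyzed the resulting maps using train tracks. Here the fractional Dehn twist coefficient vanishes, and we find instead that the closed monodromy $\psi$ has no essential fixed points at all.

Suppose that $\psi$ is pseudo-Anosov. Its hyperelliptic quotient is then a map of the sphere with exactly two 3-pronged singularities. Removing these leaves an annulus. We show that periodic points with the same period and rotation number in this annulus contribute with the same sign to the trace of a power of $\psi$. The Alexander polynomial of $K$ determines these traces, so it yields exact counts of periodic points, and the counts are contradictory.

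Thus $\psi$ is periodic or reducible. Immersed curves and the Rokhlin invariant eliminate every such class other than the $\rho T^m$.

\subsection{Organization}
Background on fixed points is collected in \S\ref{sec:nielsen}. We analyze the possible closed monodromies in \S\ref{sec:genus2}, and prove Theorem~\ref{thm:square} in \S\ref{sec:square}. Theorem~\ref{thm:main} and Corollary~\ref{cor:detect} are proved in \S\ref{sec:proof}.

\section{Fixed points of surface homeomorphisms}\label{sec:nielsen}

All homeomorphisms in this section and the next preserve orientation. The fixed points of a homeomorphism $f$ of a compact surface fall into Nielsen classes, whose indices sum to the Lefschetz number $L(f)$. A class is \emph{essential} if its index is nonzero. The number of essential classes is invariant under free isotopy. If $f$ is a pseudo-Anosov map of a closed surface, then every fixed point lies in an essential class \cite{jiang-guo}.

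By a \emph{prong} we always mean a prong of the unstable foliation. A $p$-pronged fixed point has index $1-p$ if its prongs are fixed, and index $1$ if they are rotated. This includes regular points, where $p=2$.

\begin{lemma}\label{lem:boundary}
Let $S$ be a compact surface with connected nonempty boundary and $\chi(S)<0$. Suppose $h:S\to S$ is the identity on $\partial S$ and has fractional Dehn twist coefficient $c(h)=0$. Then the Nielsen class containing $\partial S$ is essential.
\end{lemma}

\begin{proof}
Isotope $h$ to the standard form of \cite{jiang-guo}, and let $S_0$ be the periodic or pseudo-Anosov piece adjacent to $\partial S$. Since $c(h)=0$, there is no twisting between $\partial S$ and $S_0$. If the map on $S_0$ is periodic then it is the identity, and the class of $\partial S$ contains $S_0$. By \cite[Lemma~3.6]{jiang-guo} this class has index at most $\chi(S_0)<0$. Otherwise the map is pseudo-Anosov on $S_0$ and fixes each of the $p\geq1$ prongs at $\partial S$. The same lemma then gives index $-p$.
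\end{proof}

We also need Franks's extension of the Poincar\'e--Birkhoff theorem. Let $f$ be a homeomorphism of $A=(\R/\Z)\times[0,1]$ isotopic to the identity, and fix a lift $\tilde f$ to $\R\times[0,1]$. A periodic point $x$ has \emph{rotation number} $r/k$ if its lifts satisfy $\tilde f^k(\tilde x)=\tilde x+(r,0)$.

\begin{theorem}[\cite{franks}]\label{thm:franks}
Suppose that $f$ preserves a finite measure of full support. Let $I\subset\R$ be the convex hull of the rotation numbers of its periodic points. If $r/k\in I$, then $f^k$ has a fixed point with rotation number $r/k$.
\end{theorem}

\section{Genus-two maps without fixed points}\label{sec:genus2}

In this section we describe the mapping classes $\psi$ of $\Sigma$ which have no essential Nielsen class and whose action on $H_1(\Sigma)$ satisfies
\begin{equation}\label{eq:charpoly}
\det(t-\psi_*)=(t^2-t+1)^2.
\end{equation}
Note that \eqref{eq:charpoly} implies $\tr\psi_*^k=4\cos(k\pi/3)$.

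Comparing Lefschetz numbers with singularity data is a familiar technique for maps with orientable invariant foliations \cite{lanneau-thiffeault}. The foliations in the next theorem are not orientable, and rotation numbers supply the missing signs.

\begin{theorem}\label{thm:pA}
Every pseudo-Anosov homeomorphism $\psi:\Sigma\to\Sigma$ satisfying \eqref{eq:charpoly} has a fixed point.
\end{theorem}

\begin{proof}
Assume that $\psi$ has no fixed point.

\smallskip\noindent\emph{Step 1: the singularities.}
The prong numbers $p_i\geq3$ satisfy $\sum(p_i-2)=4$. None of them occurs exactly once, since that singularity would be fixed. They are therefore $(4,4)$ or $(3,3,3,3)$.

We exclude $(4,4)$ as in \cite[\S3]{schmalian-sivek}. When all prong numbers are even, the obstruction to orienting the unstable foliation is a $\psi$-invariant class in $H^1(\Sigma;\F)$. This class is zero because $\det(1-\psi_*)=1$. The dilatation or its negative is then an eigenvalue of $\psi_*$, contrary to \eqref{eq:charpoly}.

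Hence there are four 3-pronged singularities. By \cite[Lemma~3.7]{bhs}, the map $\psi$ commutes with a hyperelliptic involution $\iota$ that preserves the invariant foliations. Let
\[\beta:S^2\to S^2\]
be the induced map on $\Sigma/\iota$. Each fixed point of $\iota$ has an even number of prongs, so it is a regular point. The quotient foliation thus has a set $W$ of six 1-pronged singularities, over which $\Sigma$ is branched, and a set $Z$ of two 3-pronged singularities. It has no others.

\smallskip\noindent\emph{Step 2: three double covers.}
Let $F_k$ be the finite set whose elements are the fixed points of $\beta^k$ outside $W\cup Z$, together with the prongs at points of $W\cup Z$ that are preserved by $\beta^k$. For $x\in F_k$, let $i(x)$ be the fixed point index if $x$ is a point, and let $i(x)=-1$ if $x$ is a prong.

Suppose we are given a double cover of $S^2\setminus(W\cup Z)$ and a lift of $\beta$ to it. Then each $x\in F_k$ acquires a sign, which is $+1$ if the $k$th power of the lift preserves the two preimages of $x$, and $-1$ if it exchanges them. We use three such covers.
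\begin{itemize}
\item The cover $\Sigma$ with the lift $\psi$. It is branched over $W$. Call its sign $\epsilon$.
\item The orientation cover of the unstable foliation, with its natural lift. All prong numbers are odd, so it is branched over $W\cup Z$. Call its sign $o$.
\item The product of these two principal $\{\pm1\}$-bundles, with the product lift $\beta'$. Its sign is $\chi=o\epsilon$. It is branched exactly over $Z$, so it compactifies to a sphere.
\end{itemize}
A regular fixed point has index $-1$ precisely when the orientation of its unstable leaf is preserved. The orientation of an invariant prong is always preserved. Thus $i=-o$ on $F_k$, and so
\begin{equation}\label{eq:signs}
i\chi=-\epsilon\qquad\text{and}\qquad i\epsilon=-\chi.
\end{equation}

\smallskip\noindent\emph{Step 3: the set $F_1$ is empty.}
Since $\psi$ has no fixed point, $\beta$ fixes no point of $W$, and $\epsilon=-1$ on $F_1$. Let $\iota'$ be the deck transformation of the third cover. Both $\beta'$ and $\iota'\beta'$ are maps of a sphere, so
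\[L(\beta')-L(\iota'\beta')=0.\]
We compute this difference from the fixed points. A point $x\in F_1$ contributes $2i(x)\chi(x)$. A fixed point $z\in Z$ of $\beta$ lifts to a single 6-pronged point. If $\beta$ rotates the prongs at $z$, then both lifts have index $1$ there and $z$ contributes nothing. If $\beta$ fixes them, then the two indices are $-5$ and $1$, and the contribution is the sum of $2i(x)\chi(x)$ over the three prongs $x$ at $z$. By \eqref{eq:signs},
\[0=\sum_{x\in F_1}i(x)\chi(x)=|F_1|.\]

So the only possible fixed points of $\beta$ are points of $Z$ whose prongs are rotated. Each has index $1$, and $L(\beta)=2$. Therefore $\beta$ fixes both points of $Z$ and rotates the prongs at each. Having no fixed point, $\psi$ exchanges the two preimages of each point of $Z$.

\smallskip\noindent\emph{Step 4: a trace formula.}
Since $\iota_*=-1$, we have
\[L(\psi^k)-L(\iota\psi^k)=-2\tr\psi_*^k.\]
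Again we compute the left side from the fixed points. A point $x\in F_k$ contributes $2i(x)\epsilon(x)$. A point of $W$ fixed by $\beta^k$ has a single prong $x\in F_k$, and lifts to a regular point at which one of $\psi^k,\iota\psi^k$ has index $-1$ and the other has index $1$. It contributes $-2\epsilon(x)=2i(x)\epsilon(x)$.

The two preimages of a point $z\in Z$ are fixed by $\psi^k$ when $k$ is even, and by $\iota\psi^k$ when $k$ is odd. Each has index $1+\sum i(x)$, where $x$ runs over the prongs at $z$ that lie in $F_k$. These prongs have $\epsilon(x)=(-1)^k$. Adding everything up gives
\[-2\tr\psi_*^k=4(-1)^k+2\sum_{x\in F_k}i(x)\epsilon(x).\]
By \eqref{eq:signs} and \eqref{eq:charpoly}, it follows that
\begin{equation}\label{eq:trace}
\sum_{x\in F_k}\chi(x)=\tr\psi_*^k+2(-1)^k=
\begin{cases}0&\text{if }k=2\text{ or }4,\\ 6&\text{if }k=6.\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 5: rotation numbers.}
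Blow up the two points of $Z$ to circles, obtaining a closed annulus $A$. Then $\beta$ induces a homeomorphism of $A$ which is isotopic to the identity and preserves the product of the transverse measures. Let $I$ be the interval of Theorem~\ref{thm:franks}.

By Step 3, each boundary circle has rotation number $\pm\frac13$ modulo $\Z$. After choosing the lift and the circle coordinate suitably, we may assume that $\frac13\in I$. For $k=1,2,4$, the map $\beta^k$ has no fixed point on $\partial A$, so each of its fixed points in $A$ gives an element of $F_k$. Theorem~\ref{thm:franks} therefore says that
\begin{equation}\label{eq:gap}
F_k=\emptyset\quad\Longrightarrow\quad I\cap\tfrac1k\Z=\emptyset\qquad(k=1,2,4).
\end{equation}

Conversely, every $x\in F_k$ determines a fixed point of $\beta^k$ in $A$, namely $x$ itself or the endpoint of the prong $x$. It thus has a rotation number $r/k\in I$. The third cover in Step 2 is the connected double cover of $A$, so $\chi(x)=\eta^k(-1)^r$, where the sign $\eta$ depends only on the choice of lift. Consequently, if $I$ contains at most one multiple of $1/k$, then $\chi$ is constant on $F_k$ and \eqref{eq:trace} computes $\pm|F_k|$.

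Since $F_1$ is empty, \eqref{eq:gap} gives $I\subset(0,1)$. This interval contains only one multiple of $\frac12$, so $F_2$ is empty by \eqref{eq:trace}, and hence $I\subset(0,\frac12)$. This contains only one multiple of $\frac14$, so $F_4$ is empty and $I\subset(\frac14,\frac12)$. This last interval contains only one multiple of $\frac16$, so
\[|F_6|=6.\]

On the other hand, $F_6$ contains the six prongs at $Z$. The permutation of the six points of $W$ has no cycle of length $1$, $2$ or $4$, because $F_4$ is empty. Its cycles therefore have length $3$ or $6$, and $F_6$ also contains the six prongs at $W$. Thus $|F_6|\geq12$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:classes}
Let $\psi$ be a mapping class of $\Sigma$ which satisfies \eqref{eq:charpoly} and has no essential Nielsen class. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\psi$ is conjugate to $\rho T^m$ for some $m\in\Z$;
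\item[(b)] $\psi$ preserves an essential separating curve and each of its two sides, and acts with trace $1$ on the first homology of each side.
\end{enumerate}
If $\psi$ is periodic, then it is conjugate to $\rho$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:pA}, the class $\psi$ is periodic or reducible.

Suppose it is periodic, and take a representative of finite order. Such a map has the same order as its action on homology, which is $6$. The fixed points of its nontrivial powers all have index $1$, so $\psi,\psi^2,\psi^3$ have $0,4,6$ fixed points respectively. As $\psi_*$ has no invariant vectors, the quotient is a sphere, with cone points of orders $2,2,3,3$. Identify the deck group with $\Z/6\Z$ by sending $\psi$ to $1$. The monodromies around the cone points sum to zero, so they are $3,3,2,4$. This determines $\psi$ up to conjugacy. The class $\rho$ is also periodic and satisfies \eqref{eq:charpoly}, so $\psi$ is conjugate to $\rho$.

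Now suppose that $\psi$ preserves a nonempty system of disjoint, pairwise non-isotopic, nonseparating curves. If there were at most two, then $\psi_*^4$ would be the identity on their span, contradicting \eqref{eq:charpoly}. So there are three, and we may take them to be $c_1,c_2,c_3$. Orient them as the boundary of one of the complementary pairs of pants. Then $\psi$ acts on their span by a permutation times a sign, the sign being $-1$ exactly when the two pairs of pants are exchanged. By \eqref{eq:charpoly}, the permutation is a 3-cycle and the sign is $-1$.

After a conjugation that relabels the curves, $\rho^{-1}\psi$ therefore preserves each curve and each pair of pants. It is thus a product of powers of the Dehn twists about the $c_i$. Since $\rho$ permutes the $c_i$ transitively, conjugating by such twists brings $\psi$ to the form $\rho T^m$.

In the remaining case $\psi$ preserves a separating curve. It cannot exchange the two sides, because $\tr\psi_*\neq0$. The characteristic polynomial on each side is then $t^2-t+1$, which gives (b).
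\end{proof}

\section{Floer homology and the square knot}\label{sec:square}

We now prove Theorem~\ref{thm:square}. Floer homology has coefficients in $\F$ throughout this section.

By \cite{petkova}, the knot Floer complex of a thin knot $K$ is the direct sum of a staircase on $2|\tau(K)|+1$ generators and some number of squares, with all arrows of length one. A square \emph{centered at $a$} has generators in Alexander gradings $a+1,a,a,a-1$.

For the rest of this section, suppose that $\hfk(K)\cong\hfk(P_0)$ as bigraded vector spaces. Then $\tau(K)=0$, and the complex of $K$ consists of one isolated generator and two squares centered at $\pm1$. In particular, $K$ is fibered of genus 2 \cite{ni-fibered}. Let $h:S\to S$ be its monodromy and $\psi$ its closed monodromy. Since $\Delta_K(t)=(t-1+t^{-1})^2$, the class $\psi$ satisfies \eqref{eq:charpoly}.

\begin{lemma}\label{lem:nofixed}
The closed monodromy $\psi$ has no essential Nielsen class.
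\end{lemma}

\begin{proof}
Baldwin, Ni and Sivek \cite{bns} proved that the monodromy of a genus-$g$ fibered knot fails to be right-veering if, in the complex of its mirror, the generator in Alexander grading $-g$ is hit by the length-one vertical differential. The square centered at $-1$ shows that this applies both to $K$ and to its mirror. So $h$ is neither right-veering nor left-veering, and hence $c(h)=0$ \cite{kazez-roberts}. By Lemma~\ref{lem:boundary}, the Nielsen class of $\partial S$ is essential.

The monodromy of a genus-$g$ fibered knot is freely isotopic to a map with at most $\dim\hfk(K,g-1)-1$ fixed points \cite{ni-fixed,ghiggini-spano}. Here this bound is $1$, so every other Nielsen class of $h$ has index zero.

Represent $\psi$ by extending $h$ as the identity over a disk. A Nielsen class of $\psi$ that does not contain this disk is a union of classes of $h$ of index zero, so it is inessential. The one remaining class has index $L(\psi)=2-\tr\psi_*=0$.
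\end{proof}

\begin{lemma}\label{lem:separating}
If $\psi$ satisfies condition (b) of Proposition~\ref{prop:classes}, then it is periodic.
\end{lemma}

\begin{proof}
A once-punctured torus bundle whose monodromy has trace $1$ is a trefoil exterior. Thus $S^3_0(K)$ is the union of the exteriors of two trefoils $J_1$ and $J_2$, glued so as to match their longitudes. Denote the possible gluings by $Y_k$ for $k\in\Z$, where the meridian of $J_1$ is matched with the slope $1/k$ of $J_2$. Then $Y_0=S^3_0(J_1\#J_2)$. Write $\spinc_0$ for the torsion $\mathrm{Spin}^c$ structure on any of these manifolds.

The mapping cone formula \cite{os-integer} computes $\hf$ of zero-surgery on a knot, in $\spinc_0$, from a map $\hat v_0+\hat h_0:H_*(\hat A_0)\to\F$. A square contributes $\F^2$ to $H_*(\hat A_0)$ if it is centered at $0$, and contributes nothing otherwise. Hence
\begin{equation}\label{eq:small}
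\dim\hf(S^3_0(K),\spinc_0)\leq2,
\end{equation}
and the same holds for the square knot. For the positive granny knot, $H_*(\hat A_0)$ has dimension $3$, and both maps vanish because $\tau=2$. Zero-surgery on either granny knot therefore has a 4-dimensional group in $\spinc_0$.

We next compute $\hf(Y_k,\spinc_0)$ using immersed curves \cite{hrw}. The invariant of a trefoil exterior is an embedded closed curve in the cylinder $S^1\times\R$, which has one puncture at each height in $\Z+\frac12$. The curve lies in the four-holed sphere $C$ obtained by removing the two punctures from $S^1\times[-1,1]$. It passes above the upper puncture and below the lower one, and it meets the circle $e=S^1\times\{0\}$ twice. The simple closed curves in $C$ with these properties form a single orbit under the Dehn twist about $e$. Two of them that differ by $d$ twists have geometric intersection number $4|d|$.

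The gluing matches longitudes, so it lifts to an identification of the two cylinders. The lift corresponding to the self-conjugate structure $\spinc_0$ is the one that matches the two copies of $C$. It carries the curve of $J_2$ to a curve which differs from that of $J_1$ by some number $d(k)$ of twists about $e$. Changing $k$ by one shears the cylinder, which acts on curves in $C$ as a single twist about $e$. Thus $d(k)=d(0)\pm k$. The pairing theorem gives
\[\dim\hf(Y_k,\spinc_0)=\begin{cases}4|d(k)|&\text{if }d(k)\neq0,\\ 2&\text{if }d(k)=0.\end{cases}\]
By \eqref{eq:small}, the gluing that produces $S^3_0(K)$ has $d(k)=0$.

Suppose that $J_1$ and $J_2$ have the same handedness. The computation for the granny knot gives $d(0)=\pm1$, so $k=\pm1$. Let $N$ be $1/k$-surgery on $J_2$, with core $J_2'$. Then $Y_k$ is zero-surgery on the knot $J_1\#J_2'\subset N$. The homology sphere $N$ has Casson invariant $\pm1$, so its Rokhlin invariant is $8$ modulo $16$. The knot has determinant $9$, so its Arf invariant is zero. It follows that both spin structures on $Y_k$ have Rokhlin invariant $8$. But the trace of zero-surgery on $K$ is a spin 4-manifold of signature $0$ with boundary $Y_k$, a contradiction.

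So $J_1$ and $J_2$ have opposite handedness. The computation for the square knot gives $d(0)=0$, and hence $k=0$. Then $\psi$ is the closed monodromy of the square knot. This is the double of an order-6 map of the trefoil fiber, so it is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Lemma~\ref{lem:nofixed}, Proposition~\ref{prop:classes} and Lemma~\ref{lem:separating} show that $\psi$ is conjugate to some $\rho T^m$. The sixth power of this class is a product of Dehn twists about disjoint curves, so $S^3_0(K)$ is a graph manifold.

The rest is a construction of Casson and Gordon \cite{casson-gordon}. Since $\rho T^m$ preserves the meridian system $\{c_1,c_2,c_3\}$, it extends over the handlebody $V$. The mapping torus $X$ of the extension has boundary $S^3_0(K)$. Attach a 2-handle to $X$ along the surgery dual of $K$ so as to undo the surgery. The result is a smooth 4-manifold $B$ with boundary $S^3$, in which $K$ bounds the cocore of the handle.

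The group $\pi_1(S^3_0(K))$ surjects onto $\pi_1(X)$ and is normally generated by the attaching circle, so $B$ is simply connected. It has connected boundary and Euler characteristic $1$, so it is contractible. By Freedman's theorem \cite{freedman} it is homeomorphic to $B^4$, and $K$ is topologically slice.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first determine the knot Floer complex of $K$, following the method of \cite{bdlls,bs-nonfibered}. The hypothesis implies that $\det(K)=9$. So $\Khr(K;\Q)$ also has dimension $9$ and lies in $\delta$-grading $0$, and the Rasmussen invariant $s(K)$ is zero.

The dimension of $\hfk(K)$ over any field is at least $\det(K)$. Dowlin's spectral sequence \cite{dowlin}, from reduced Khovanov homology to the knot Floer homology of the mirror over $\Q$, must therefore collapse. It respects relative $\delta$-gradings, so $\hfk(K;\Q)$ is thin of dimension $9$. Nahm's spectral sequence over $\F$ \cite{nahm} gives $\dim\hfk(K;\F)\leq9$. Hence $\hfk(K;\F)$ has the same bigraded dimensions as $\hfk(K;\Q)$.

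Let $b$ be the number of squares in the complex of $K$, so that $2|\tau(K)|+4b=8$. Suppose that $\tau(K)\neq0$. Then $(|\tau(K)|,b)$ is $(4,0)$ or $(2,1)$, and in the second case the square is centered at $0$ by symmetry. In both cases $K$ is fibered of genus $|\tau(K)|$. So $K$ or its mirror is strongly quasipositive \cite{hedden}, and $|s(K)|=2g(K)\neq0$ \cite{plamenevskaya}, a contradiction.

Thus $\tau(K)=0$ and $b=2$. By symmetry the two squares are centered at $j$ and $-j$ for some $j\geq0$. The Maslov and Alexander gradings agree, so
\begin{equation}\label{eq:alexander}
\Delta_K(t)=1+(-1)^j(2-t-t^{-1})(t^j+t^{-j}).
\end{equation}
The genus of $K$ is $j+1$, and $K$ is fibered if $j\geq1$.

Suppose $j=0$. Then $K$ has genus $1$ and $\dim\hfk(K,1;\Q)=2$. By \cite{bs-nonfibered}, it is up to mirroring one of $5_2$, $15n_{43522}$, the twisted Whitehead doubles $\operatorname{Wh}^{\pm}(T_{2,3},2)$, or $P_n$ with $n$ odd. The table of their knot Floer homologies in \cite{bs-nonfibered} shows that only the pretzel knots are thin of determinant $9$. The mirror of $P_n$ is $P_{-n}$, so this is case (1).

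If $j=1$, then $\hfk(K;\F)\cong\hfk(P_0;\F)$ as bigraded vector spaces, and Theorem~\ref{thm:square} gives case (2).

Finally, suppose $j\geq2$. Evaluating \eqref{eq:alexander} at $\omega_0=-e^{\pi i/j}$ gives
\[\Delta_K(\omega_0)=1-2\bigl(2+2\cos(\pi/j)\bigr)\leq-3.\]
Choose a transcendental $\omega$ on the unit circle, close enough to $\omega_0$ that $\Delta_K(\omega)<0$. The Levine--Tristram signature $\sigma_\omega$ is a homomorphism from the algebraic concordance group to $\Z$, and $(-1)^{\sigma_\omega(K)/2}$ is the sign of $\Delta_K(\omega)$. Therefore $\sigma_\omega(K)\neq0$, and this is case (3).

The three cases are mutually exclusive because the genera differ.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
Theorem~\ref{thm:main} applies to $K$, and the hypothesis excludes case (3). The knots $K$ and $P_n$ have the same Jones polynomial, and $V''(1)=-3\Delta''(1)$ for every knot. Hence $\Delta_K''(1)=\Delta_{P_n}''(1)=-4$. In case (2) we would have $\Delta_K''(1)=4$, so $K=P_{n'}$ for some odd $n'$.

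The oriented resolution of a crossing in the third twist region of any $P_\ell$ is the two-component unlink. For a suitable choice of mirror convention, the skein relation then reads
\[V_{P_{\ell+2}}(t)-1=t^2\bigl(V_{P_\ell}(t)-1\bigr).\]
Since $\det(P_\ell)=9$, we have $V_{P_\ell}(t)\neq1$. The knots $P_\ell$ with $\ell$ odd therefore have distinct Jones polynomials, and $n'=n$.
\end{proof}

\end{document}
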